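\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}

\title{Query complexity of the cut norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that estimating the cut norm of an $r$-dimensional sign array to within $\eps$ requires $\eps^{-2^r+o(1)}$ queries, even for a quantum algorithm, and that $O(\eps^{-2^{r+1}+2})$ classical queries suffice. The case $r=2$ determines both the randomised and the quantum query complexity of dense Max-Cut as $\eps^{-4+o(1)}$. Thus no algorithm, adaptive or quantum, improves polynomially on reading a random principal submatrix. The proof uses Euclidean sections of $\ell_1$ and proofs of proximity to make the cut norm simulate a nondeterministic machine with a large random access memory.
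\end{abstract}

\section{Introduction}

How many entries of a large bounded array must be read in order to estimate the optimum of a problem defined on it? Since the work of Goldreich, Goldwasser and Ron \cite{GGR}, the standard method has been to solve the problem on a random subarray. The required size was recently determined in two basic cases. Nenadov and Verlinde \cite{NV} proved that $O(\eps^{-1})$ indices suffice for testing positive semidefiniteness in squared Frobenius distance. Bender and Krauthgamer \cite{BK} and He \cite{He} proved that $O(\eps^{-2})$ vertices determine the maximum cut of an $n$-vertex graph to within $\eps n^2$, improving on \cite{AFKK,MS,RV}. The proofs in \cite{BK,NV} rest on a dense model statement: a solution on the sample can be imitated on the whole index set.

It is natural to ask whether a cleverer algorithm can beat sampling. For Max-Cut, sampling uses $O(\eps^{-4})$ queries. He \cite{He} showed that this is optimal for non-adaptive algorithms, and obtained the lower bound $\Omega(\eps^{-3})$ for adaptive ones. One would expect quantum algorithms to do much better, as they evaluate any given cut with $O(\eps^{-1})$ queries instead of $O(\eps^{-2})$ \cite{BHMT}, and construct cut sparsifiers polynomially faster than classical algorithms \cite{AdW}.

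A second question is what happens in higher dimensions. The \emph{cut norm} of an array $A\colon[n]^r\to\R$ is
\[
 \|A\|_\square=\max_{f_1,\dots,f_r}\ \E_{v\in[n]^r}\,A(v)\prod_{i=1}^r f_i(v_{-i}),
\]
where $v_{-i}$ is $v$ without its $i$th coordinate, and each $f_i$ takes values in $[-1,1]$ or, equivalently, in $\{\pm1\}$. Up to a factor depending on $r$, this is the norm behind hypergraph regularity \cite{Gowers}, dense models for the relative Szemer\'edi theorem \cite{CFZ}, and discrepancy in multiparty communication \cite{BNS}. For $r\ge3$ the variables are indexed by tuples, so the sampling theorems above do not apply. Karpinski and Mark\'o \cite{KM} showed that parameters of this kind can still be estimated, with bounds that are iterated exponentials in $1/\eps$.

Our main theorem addresses both questions. Let $Q_r(\eps)$ be the least number of queries with which a quantum algorithm can, for every $n$ and every $A\colon[n]^r\to\{\pm1\}$, estimate $\|A\|_\square$ to within $\eps$ with probability at least $2/3$.

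\begin{theorem}\label{thm:main}
For every fixed $r\ge2$, as $\eps\to0$ we have
\[
 \eps^{-2^r+o(1)}\le Q_r(\eps)\le O\big(\eps^{-2^{r+1}+2}\big).
\]
The upper bound is attained by a classical non-adaptive algorithm.
\end{theorem}

The complexity is therefore polynomial in every dimension, but its degree grows like $2^r$. For $r\ge3$ we determine the degree only up to a factor of two. For graphs the lower bound is tight.

\begin{cor}\label{cor:maxcut}
The randomised and the quantum query complexity of estimating the maximum cut of a graph to within $\eps n^2$, in the worst case over the number of vertices $n$, are both $\eps^{-4+o(1)}$. Estimating the maximum cut of an $n$-vertex graph to within $n^{3/2}$ takes $n^{2-o(1)}$ quantum queries.
\end{cor}

The same construction shows that the sample size $O(\eps^{-2})$ is special to matrices.

\begin{theorem}\label{thm:sample}
Let $r\ge3$. If the cut norm of every $r$-dimensional sign array can be estimated to within $\eps$, with probability at least $2/3$, from a random $s\times\dots\times s$ subarray, then $s\ge\eps^{-2^{r-1}}/\log^{O(1)}(1/\eps)$.
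\end{theorem}

\paragraph{Proof overview.}
We ignore logarithmic factors, set $m=\eps^{-2}$, and start with $r=2$. If $G$ is a tall Gaussian matrix with $m$ columns, then $\|Gz\|_1$ is nearly proportional to the Euclidean norm of $z$. For small $\tau$ and $\|B\|_\op\le1$, this gives
\[
 \|G(\mathrm{Id}+\tau B)\|_\square\approx\frac1{\sqrt m}\Big(1+\frac\tau m\max_{z\in\{\pm1\}^m}z^\top Bz\Big).
\]
At accuracy $\eps$, the cut norm can thus maximise any bounded quadratic form in $m$ signs. By adding the clauses of a proof of proximity to this form, we can also confine $z$ to any set recognised by a circuit of size $m$.

Now let $Y$ be an $m\times m$ sign matrix whose rows are codewords, and let $H$ be a Hadamard matrix. If $h$ is the $a$th row of $H$, then $h^\top(H^\top Y/m)y$ is the correlation of $y$ with the $a$th row of $Y$. The maximiser can therefore guess addresses in a memory of $m^2$ bits, and is penalised if it misreports their contents. We fill this memory with an instance of a problem which has short certificates and nearly maximal approximate degree. Each entry of the resulting matrix depends on many entries of $Y$, so we have no query-by-query reduction. However, the dependence is linear, and this is enough for the polynomial method.

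In higher dimensions we use many such matrices, each hiding one bit. The functions $f_3,\dots,f_r$ act as further memories, which hold a proof that the hidden bits encode a given value. A memory of size $T$ can hold a proof about $T$ subproblems, each costing $T$ queries. Hence every additional dimension squares the lower bound.

\paragraph{Use of AI.} This paper was produced by an AI system. The proofs have not been independently refereed.

\section{Preliminaries}

We fix $r\ge2$ and $\delta\in(0,1/5)$, and let $m$ be a large power of two. The notation $\tO$ and $\tOm$ hides powers of $\log m$, and all implicit constants depend only on $r$ and $\delta$. Logarithms are binary, $|z|$ is the Euclidean norm, and $\dist$ is the Hamming distance. We identify bits with signs when convenient, and pad matrices with zeros when their index sets differ.

For a partial Boolean function $f$, let $Q(f)$ be its bounded-error quantum query complexity. The first part of the next theorem is from \cite{BBCMW}. The second is from \cite{HLS,Rei}; see \cite[Appendix F]{AGGW} for the case of partial functions.

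\begin{theorem}\label{thm:quantum}
The acceptance probability of a quantum algorithm making $t$ queries is a multilinear polynomial of degree at most $2t$ in the input bits. For partial Boolean functions $f$ and $g$, we have $Q(f\circ g)=\Omega(Q(f)Q(g))$, where $f\circ g$ applies $f$ to the values of $g$ on disjoint inputs.
\end{theorem}

We need proofs of proximity of nearly linear length, due to Dinur \cite{Dinur} and building on Ben-Sasson and Sudan \cite{BS}.

\begin{theorem}\label{thm:pcp}
Let $\cK\subseteq\{\pm1\}^M$ be non-empty and recognised by a circuit of size $S\ge M$. There is a $3$-CNF formula in the $M$ given variables and some auxiliary ones, with $S\log^{O(1)}S$ clauses and every variable in $O(1)$ clauses, such that the following holds. Every $z\in\cK$ extends to a satisfying assignment, and every extension of an arbitrary $z$ violates $\Omega(\dist(z,\cK))$ clauses.
\end{theorem}

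Dinur's assignment tester produces constraints of constant size, of which a fraction $\Omega(\dist(z,\cK)/M)$ is violated. To obtain the form above, write these as clauses and repeat them until there are at least $M$. Then give each occurrence of a variable its own copy, and join the variable and its copies by equality constraints along an expander. If $t$ of the new clauses are violated, then $O(t)$ variables disagree with the majority in their class, and the majority assignment violates $O(t)$ old clauses.

Next is the standard Gaussian form of Dvoretzky's theorem for $\ell_1$ (see \cite{FLM}).

\begin{theorem}\label{thm:dvor}
Let $\theta\in(0,1/2)$ and $R\ge CM\theta^{-3}$, where $C$ is a large absolute constant. Let $G\in\R^{R\times M}$ have independent centred Gaussian entries with $\E|G_{ij}|=1$. With probability tending to $1$ as $M\to\infty$, we have $\|G\|_\op=O(\sqrt R)$ and $\|Gz\|_1/R=(1\pm\theta)|z|$ for all $z\in\R^M$.
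\end{theorem}

We use Reed--Solomon codes with a randomised encoding, as in secret sharing. Let $q\ge8$ be a power of two and $\ell=q\log q$. A \emph{message} of $\ell/4$ bits specifies the top $q/4$ coefficients of a polynomial of degree less than $q/2$ over $\mathbb F_q$. The other $q/4$ coefficients are chosen uniformly at random. The \emph{codeword} lists the $q$ values of this polynomial in binary, so it has length $\ell$. We have the following properties, the last one by fast interpolation.
\begin{enumerate}[label=(C\arabic*),nosep]
\item Distinct codewords differ in more than $q/2$ positions.
\item For every message, any $q/4$ bits of its encoding are independent and uniform.
\item A circuit of size $q\log^{O(1)}q$ recognises codewords and computes their messages.
\end{enumerate}

Finally, it is convenient to prescribe some values of the functions $f_i$. Let $V=V_1\times\dots\times V_r$ be a product of finite probability spaces with positive rational weights. A \emph{pinning} $P$ consists of sets $P_i\subseteq V_{-i}$. We write $\val_P(A)$ for the maximum of $\E_vA(v)\prod_if_i(v_{-i})$ over sign functions with $f_i=1$ on $P_i$. Empty sets give the cut norm. \emph{Blowing up}, that is, splitting points into identical copies, does not change $\val_P(A)$. Indeed, a solution for the blow-up can be restricted to one random copy of each point, and this preserves its value in expectation.

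\begin{lemma}\label{lem:pin}
Let $A\colon V\to[-1,1]$ and let $P$ be a pinning. Halve the weights in each $V_i$ and add a point $o$ of weight $1/2$. Then $A$ extends to an array $A'$ with
\[
 \|A'\|_\square=2^{-r}\val_P(A)+c,
\]
where the new entries lie in $\{0,1\}$, and neither they nor $c$ depend on $A$.
\end{lemma}
\begin{proof}
Set $A'(v)=1$ if at least two coordinates of $v$ equal $o$, or if only $v_i$ does and $v_{-i}\in P_i$. Set the other new entries to zero. For $v\in V$ and $S\subseteq[r]$, let $v^S$ be obtained by replacing the coordinates outside $S$ with $o$. Given sign functions $f_i$ on the larger space, let $F=\prod_if_i$ and $g_S(v_S)=F(v^S)$. Every factor occurs twice in $\prod_Sg_S$, so this product is $1$. Therefore
\[
 2^r\,\E A'F=\E_{v\in V}A(v)\prod_{S\ne[r]}g_S(v_S)+\sum_{S\ne[r]}\E_{v\in V}A'(v^S)g_S(v_S).
\]
Regard the $g_S$ on the right as arbitrary sign functions. Since $|A|\le1$, changing $g_S$ to $1$ at a point with $A'(v^S)=1$ cannot decrease the right-hand side. After all such changes, the first term is at most $\val_P(A)$ and the sum is a constant. Equality is attained by taking optimal pinned functions and setting $f_i=1$ whenever an argument equals $o$.
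\end{proof}

\section{Hiding a bit in a matrix}

We begin with a problem that has short certificates and is hard for polynomials. This is essentially the theorem of Bun and Thaler \cite{BT}; see also Sherstov \cite{She}. As we need the certificates to be easily recognisable, we give a probabilistic version of their argument. The change of measure in it is borrowed from Wu and Yang \cite{WY}.

\begin{lemma}\label{lem:cert}
There are $N=\tO(m^2)$, distributions $\sigma_0,\sigma_1$ on $\{0,1\}^N$, and families $\cC_0,\cC_1$ of subsets of $[N]$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The members of $\cC_b$ have size $\tO(1)$. Given as lists, they are recognised by a nondeterministic circuit of size $\tO(1)$.
\item With probability $1-o(1)$, a string $s\sim\sigma_b$ has \emph{type $b$}, meaning that its support contains a member of $\cC_b$ and no member of $\cC_{1-b}$.
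\item If a polynomial $p$ has degree at most $m^{2-2\delta}$ and $|p|\le2$ on $\{0,1\}^N$, then $\E_{\sigma_0}p-\E_{\sigma_1}p=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $n=m^2$, $M=n^\delta$, $L=\log^2n$ and $h=\lfloor\sqrt M/10\rfloor$. No polynomial of degree at most $h$ is within $1/8$ of $1/x$ on $[1,M]$. Otherwise it would be bounded by $2$ and drop by at least $1/4$ between $1$ and $2$, whereas Markov's inequality bounds its derivative by $4h^2/(M-1)<1/4$. By the Hahn--Banach theorem, there are probability measures $\nu_0,\nu_1$ on $[1,M]$ with the same first $h$ moments and $\int x^{-1}\,d(\nu_1-\nu_0)\ge1/4$. Let $\rho_b$ have density $1/x$ with respect to $\nu_b$, with the remaining mass at $0$. Then $\rho_0$ and $\rho_1$ have mean $1$, their first $h$ moments agree, and $\rho_1([1,M])\ge\rho_0([1,M])+1/4$.

We start with the strings $e_1,e_2\in\{0,1\}^n$ for $b=0,1$ respectively, and with $\cC_0=\{\{1\}\}$ and $\cC_1=\{\{2\}\}$. We then apply the following random transformation $\lceil2/\delta\rceil$ times.

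Given $s\in\{0,1\}^N$ with $n\le N=\tO(n)$, draw independent $t_{ij}\sim\rho_{s_i}$ for $(i,j)\in[N]\times[L]$, and set $S=4NL$. Form a list of $SL$ independent items, each equal to $(i,j)$ with probability $t_{ij}/S$ and blank otherwise. If $\sum t_{ij}>S$, let all items be blank. The new string is obtained by writing each item in binary, followed by its complement. Its length is again between $n$ and $\tO(n)$.

With probability $1-o(1)$, the pairs in the list are exactly those with $t_{ij}\ne0$. Let $\theta=\lceil(\rho_0([1,M])+1/8)L\rceil$. By Hoeffding's inequality, with probability $1-o(1)$ we have, for all $i$, that $s_i=1$ if and only if at least $\theta$ distinct pairs $(i,j)$ appear. A new member of $\cC_b$ is formed as follows. Take an old member, and for each of its elements $i$ choose $\theta$ distinct pairs $(i,j)$ and a place in the list for each. Then collect the positions of the ones which spell these pairs at these places. Because of the complements, the ones of an item determine it. Thus the type is preserved with probability $1-o(1)$. This gives (i) and (ii).

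Let $p$ be a polynomial in the new string, of degree $D\le n/M$ and bounded by $O(1)$. Each monomial involves at most $D$ items. Hence, on the simplex $\{t\ge0:\sum t_{ij}\le S\}$, the expectation of $p$ given $t$ is a polynomial $P(t)$ of degree at most $D$. Chebyshev's bound on the growth of polynomials, applied along rays from the origin, gives $P(t)=O(M^D)$ whenever all $t_{ij}\in[0,M]$. By Chernoff's inequality, $t$ leaves the simplex with probability at most $e^{-NL/M}=o(M^{-n/M})$. Consequently, for every $s$, the expectation of $p$ is within $o(1)$ of $p'(s)=\E P(t)$.

The expectation of a monomial in $t$ depends on $s_i$ only if some $t_{ij}$ has exponent larger than $h$. So $p'$ has degree at most $D/h$, and it is again bounded by $O(1)$. Going back through all the transformations, we reach a polynomial of degree at most $n^{1-\delta}h^{-2/\delta}<1$. This is a constant, which proves (iii).
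\end{proof}

Consider a code with $m\le q=\tO(m)$ and $m\ell/4\ge N$. We say that $Y\in\{\pm1\}^{m\times\ell}$ has \emph{type $b$} if its rows are codewords, the first $N$ bits of their concatenated messages form a string of type $b$, and $\|Y\|_\op\le\sqrt\ell\log m$. The next lemma shows that the type stays hidden after a linear transformation.

\begin{lemma}\label{lem:hide}
Let $m\le n_1,n_2=\tO(m)$, and let $\mu\colon\R^{m\times\ell}\to\R^{n_1\times n_2}$ be linear. Suppose that the coefficient vector of each entry of $\mu$ has norm at most $1/\log m$, and that $\|\mu(Y)\|_F=\tO(m)$ for all sign matrices $Y$. Say that $X\in\{\pm1\}^{n_1\times n_2}$ has \emph{type $b$} if
\[
 \|X-\mu(Y)/2\|_\square\le3/\sqrt{\min(n_1,n_2)}
\]
for some $Y$ of type $b$. A quantum algorithm which, for both values of $b$, outputs $b$ with probability at least $2/3$ on every $X$ of type $b$ makes more than $m^{2-5\delta}$ queries.
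\end{lemma}
\begin{proof}
Write $\arcsin y=\sum_ja_jy^j$, where $a_j\ge0$ and $\sum_j a_j=\pi/2$, and set
\[
 \psi(t)=\frac12\sum_{j\le\log m}a_j\sin^jt.
\]
This is a trigonometric polynomial of degree at most $\log m$ whose Fourier coefficients have absolute sum at most $1$. For $|t|\le1/2$ we have $|\psi(t)-t/2|\le1/m$.

Given $s\in\{0,1\}^N$, pad it with zeros, cut it into $m$ messages, and encode these independently as the rows of $Y$. Then let $X$ have independent sign entries with means $\psi(\mu(Y)_{ij})$. We claim that if $s\sim\sigma_b$, then $X$ has type $b$ with probability $1-o(1)$. Each of the following holds with this probability.
\begin{itemize}[nosep]
\item We have $\|Y\|_\op\le\sqrt\ell\log m$. This follows from the matrix Chernoff inequality \cite{Tropp}, as the rows are independent and, by (C2), isotropic.
\item All entries of $\mu(Y)$ lie in $[-1/2,1/2]$. The entries of $Y$ are $(q/4)$-wise independent, so Khintchine's inequality for the moment of order $2\log m$ bounds the failure probability for one entry by $(8/\log m)^{\log m}$.
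\item We have $\|X-\E[X\mid Y]\|_\square\le2/\sqrt{\min(n_1,n_2)}$, by Hoeffding's inequality and a union bound over $2^{n_1+n_2}$ pairs of sign vectors.
\end{itemize}
Together with Lemma \ref{lem:cert}(ii), these prove the claim.

Suppose the algorithm makes at most $m^{2-5\delta}$ queries, and let $p(X)$ be the probability that it outputs $1$. This polynomial has degree at most $D=2m^{2-5\delta}$, and its coefficients are bounded by $1$. By multilinearity,
\[
 \E[p(X)\mid Y]=\sum_\xi c_\xi\,e^{\mathrm i\langle\xi,\mu(Y)\rangle},\qquad\sum_\xi|c_\xi|\le m^{O(D)},
\]
where each $\xi$ has at most $D$ non-zero entries, all of absolute value at most $\log m$. By Cauchy--Schwarz, there is $Z=\tO(m\sqrt D)$ such that $|\langle\xi,\mu(Y)\rangle|\le Z$ for all these $\xi$ and \emph{all} sign matrices $Y$. Replace each exponential by its Taylor polynomial of degree
\[
 D'=\lceil e^2Z+D\log^2m\rceil=\tO(m\sqrt D).
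\]
The error in each exponential is at most $e^{-D'}$. We obtain a polynomial in $Y$ of degree at most $D'$, which we may take to be real and multilinear, and which is within $o(1)$ of $\E[p(X)\mid Y]$ for every sign matrix $Y$.

Now average over the encoding. The expectation of a monomial is a product over the rows of $Y$. By (C2), a row containing at most $q/4$ of its variables contributes a constant. Any other row contributes a function of at most $(q/4)\log q$ bits of $s$. Hence $\E[p(X)\mid s]$ is uniformly within $o(1)$ of a polynomial in $s$ of degree at most $D'\log q\le m^{2-2\delta}$. By the claim, the means of this polynomial under $\sigma_0$ and $\sigma_1$ differ by at least $1/3-o(1)$. This contradicts Lemma \ref{lem:cert}(iii).
\end{proof}

\section{Spreading a bit over many matrices}

For $j\ge1$, let $q_j=m^{2^j}$, $\ell_j=q_j\log q_j$ and $W_j=[\ell_j]$. For $k\ge0$, let $W=W_1\times\dots\times W_k$, which is a single point if $k=0$. We consider an input $x\in\{0,1\}^W$ together with $k$ \emph{tables}
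\[
 \pi_j\colon W_{-j}\to\{0,1\}^T,\qquad T=\tO(m^2).
\]
A \emph{verifier} specifies, for each $w\in W$, a list of $\tO(1)$ positions in each string $\pi_j(w_{-j})$, and a circuit of size $\tO(1)$. The circuit receives $x(w)$ and the bits in these positions, and outputs $\mathrm{out}(w)\in\{0,1,\bot\}$. One should think of $\bot$ as rejecting the tables.

\begin{lemma}\label{lem:verifier}
For every fixed $k\ge0$ there are a function $\varphi\colon\{0,1\}^W\to\{0,1\}$, a set $\cD\subseteq\{0,1\}^W$, a verifier, and $K=\tO(1)$ such that the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $x\in\cD$ there are tables such that $\mathrm{out}(w)=\varphi(x)$ for all $w$.
\item For every $x$ and all tables, $\Pr_w[\mathrm{out}(w)\ne\varphi(x)]\le K\Pr_w[\mathrm{out}(w)=\bot]$.
\item There are distributions on $\cD\cap\varphi^{-1}(0)$ and $\cD\cap\varphi^{-1}(1)$ which agree on every set of fewer than $\prod_{j\le k}(q_j/4)$ coordinates. If $k\ge1$, they also agree on every union of $q_k/4$ slices $x(\cdot,w_k)$.
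\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_k=\prod_{j\le k}[\ell_j/4]$. We define a random encoding $\Enc_k\colon\{0,1\}^{I_k}\to\{0,1\}^W$ and decoding functions $\varphi_\alpha$, for $\alpha\in I_k$, by induction. For $k=0$, both are the identity on one bit.

For $k\ge1$, we use the code with parameter $q_k$. Given $y\in\{0,1\}^{I_k}$, encode the messages $y(\alpha,\cdot)$, for $\alpha\in I_{k-1}$, independently as codewords $c_\alpha\in\{0,1\}^{W_k}$. Then, independently for each $w_k$, set
\[
 x(\cdot,w_k)=\Enc_{k-1}\big((c_\alpha(w_k))_{\alpha\in I_{k-1}}\big).
\]
For an arbitrary $x$, let $\varphi_{(\alpha,a)}(x)$ be the $a$th message bit of a codeword nearest to the word
\[
 \hat c=\big(\varphi_\alpha(x(\cdot,w_k))\big)_{w_k\in W_k}.
\]
By induction, the decoding functions recover $y$ from $\Enc_k(y)$. Let $\cD=\cD_k$ be the set of all possible outputs of $\Enc_k$, and let $\varphi$ be any one of the decoding functions.

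For (iii), put $t_k=\prod_{j\le k}(q_j/4)$. We show by induction that the law of fewer than $t_k$ coordinates of $\Enc_k(y)$ does not depend on $y$. By (C2), any $q_k/4$ slices encode independent uniform strings. Fewer than $q_k/4$ slices contain at least $t_{k-1}$ of the given coordinates. Conditioned on the codewords, the slices are independent, and the given coordinates in each remaining slice have a fixed law by induction. This proves both assertions in (iii).

We prove (i) and (ii) for all decoding functions simultaneously, again by induction. For $k=0$ the verifier outputs its input. Let $k\ge1$ and fix $(\alpha,a)\in I_k$. For $\beta\in\{0,1\}$, let $\Psi_\beta$ be the formula given by Theorem \ref{thm:pcp} for the set of codewords whose $a$th message bit is $\beta$. Split its clauses into groups of size $\tO(1)$, indexed by $W_k$. A \emph{proof} consists of a bit $\beta$, a word $c\in\{0,1\}^{W_k}$, and values for the auxiliary variables of both formulas.

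A proof has length $\tO(m^{2^k})$, and $|I_{k-1}|\ge m^{2^k-2}$. We may thus cut it into $\tO(m^2)$ pieces, each in $\{0,1\}^{I_{k-1}}$. The $p$th bit of the table $\pi_k$ is an array $x_p$ on $W_1\times\dots\times W_{k-1}$. We associate with $\pi_k$ the proof whose $p$th piece is $(\varphi_{\alpha'}(x_p))_{\alpha'\in I_{k-1}}$. Every proof arises in this way from a table with all $x_p\in\cD_{k-1}$.

At $w$, the new verifier runs $\tO(1)$ verifiers of the previous level, at the point $(w_1,\dots,w_{k-1})$. One run has input $x(\cdot,w_k)$ and obtains $\hat c(w_k)$. The others have inputs among the $x_p$, and obtain $\beta$, $c(w_k)$, and the variables in group $w_k$ of both formulas. Each run uses its own segment of the tables $\pi_1,\dots,\pi_{k-1}$. These tables may depend on $w_k$, so their length grows only by a factor $\tO(1)$. The verifier outputs $\bot$ if some run does, if the values obtained for $\hat c(w_k)$ and $c(w_k)$ differ, or if the values obtained violate a clause in group $w_k$ of $\Psi_\beta$. Otherwise it outputs the value obtained for $\beta$.

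If $x\in\cD_k$, then $\hat c$ is a codeword. Taking $c=\hat c$, the correct $\beta$, and a satisfying assignment of $\Psi_\beta$ gives (i).

For (ii), let $\zeta=\Pr[\mathrm{out}=\bot]$. By induction, all runs return the true decoded values except with probability $\tO(\zeta)$. Hence the true values fail a check for only a fraction $\tO(\zeta)$ of the indices $w_k$. By Theorem \ref{thm:pcp}, the word $\hat c$ is then within distance $\tO(\zeta q_k)$ of a codeword whose $a$th message bit is $\beta$. If this distance is less than $q_k/4$, then $\beta=\varphi_{(\alpha,a)}(x)$ by (C1), and the output differs from $\beta$ with probability $\tO(\zeta)$. Otherwise $\zeta=\tOm(1)$, and (ii) is trivial for a suitable $K$.
\end{proof}

\section{Constructing the array}

We first describe a class of quadratic optimisation problems which the cut norm can simulate. Let $U=U_2\times\dots\times U_r$ have size $m^{O(1)}$, let $J_2$ be a set of size $\tO(m)$, and let $J_3,\dots,J_r$ be disjoint subsets of $J_2$. An \emph{assignment} consists of vectors $z_i(u)\in\R^{J_i}$, for $2\le i\le r$ and $u\in U$, where $z_i(u)$ depends only on $u_{-i}$. A \emph{program} consists of the following data.
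\begin{itemize}
\item For $i\ge2$, non-empty sets $\cK_i(u)\subseteq\{\pm1\}^{J_i}$ recognised by circuits of size $\tO(m)$, and matrices $B_i(u)\in\R^{J_i\times J_i}$ of operator norm $\tO(1)$. Both depend only on $u_{-i}$.
\item For $i\ge3$, diagonal matrices $D_i(u)\in\R^{J_i\times J_i}$ with entries $\tO(\sqrt m)$, such that all assignments satisfy
\begin{equation}\label{eq:bounded}
 \big|\E_u\,z_2^\top D_iz_i\big|\le\tO(1)\big(\E_u|z_2|^2\cdot\E_u|z_i|^2\big)^{1/2}.
\end{equation}
\end{itemize}
Write $u=(u_2,w)$. The input to a program is a family $\Delta$ of matrices $\Delta_w\in\R^{J_2\times J_2}$. We let $\opt(\Delta)$ be the maximum of
\[
 \Phi(z)=\frac1m\,\E_u\Big[z_2^\top\Delta_wz_2+\sum_{i\ge2}z_i^\top B_iz_i+\sum_{i\ge3}z_2^\top D_iz_i\Big]
\]
over \emph{feasible} assignments, that is, those with $z_i(u)\in\cK_i(u)$ for all $i$ and $u$.

In the next lemma, $V_1\supseteq J_2$ carries the uniform measure. For $i\ge2$ we take $V_i=U_i\sqcup[R]$, with mass $1/2$ spread uniformly on each part. We call $V_1\times[R]\times\{w\}$ the \emph{window} of $w$, and view an array on it as a matrix with rows indexed by $[R]$.

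\begin{lemma}\label{lem:compile}
Consider a program, and let $K_0=\tO(1)$ and $\eta=\tOm(1)$. There are spaces as above with $m\le|V_1|,R=\tO(m)$, a pinning $P$, an array $A$, a matrix $G\in\R^{[R]\times V_1}$, and numbers $c$ and $\lambda=\tOm(m^{-1/2})$ such that the following holds.
\begin{enumerate}[label=(\roman*),nosep]
\item The entries of $A$ and $G$ are $\tO(1)$, and $\|G\|_\op=\tO(\sqrt m)$.
\item On every window, the functions $f_3,\dots,f_r$ are pinned.
\item Suppose $\|\Delta_w\|_\op\le K_0$ for all $w$, and let $A_\Delta$ be obtained from $A$ by adding $G\Delta_w$ on the window of each $w$. Then $|\val_P(A_\Delta)-c-\lambda\opt(\Delta)|\le\lambda\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first replace the constraints by penalties. Apply Theorem \ref{thm:pcp} to each $\cK_i(u)$. To a clause whose literals have values $l_1,l_2,l_3\in\{0,1\}$, associate $(l_1+l_2+l_3-1-a-a')^2$, where $a,a'\in\{0,1\}$ are new variables. This can be made zero if the clause is satisfied, and is at least $1$ otherwise. Rewrite it in terms of signs, and make it homogeneous using one more new variable, which is fixed to $1$. Summing over the clauses gives a quadratic form whose matrix $N_i(u)$ has $O(1)$ bounded non-zero entries in each row and column.

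Let $V_1=J_2\sqcup J'\sqcup J''$, where $J'$ has room for the auxiliary variables and $J''$ for the fixed ones, and $m\le M:=|V_1|=\tO(m)$. We now let $z_i(u)$ range over the vectors in $\{\pm1\}^{V_1}$ which equal $1$ on $(J_2\setminus J_i)\cup J''$. Let $\Phi'$ be the objective with $B_i$ replaced by $B_i'=B_i-\Lambda N_i$. Clearly $\max\Phi'\ge\opt(\Delta)$.

Conversely, let $t=\frac1m\sum_i\E_u\dist(z_i|_{J_i},\cK_i)$. In the norm $(\frac1m\sum_i\E_u|z_i|^2)^{1/2}$, the restrictions $z_i|_{J_i}$ are at distance $2\sqrt t$ from a feasible assignment. By \eqref{eq:bounded} and the bounds on the operator norms, $\Phi$ is $\tO(1)$-Lipschitz in this norm on sign assignments. Therefore
\[
 \Phi'(z)\le\opt(\Delta)+\tO(\sqrt t)-\Omega(\Lambda t)\le\opt(\Delta)+\eta/2
\]
for a suitable $\Lambda=\tO(1)$.

Let $K_1=\tO(1)$ be at least $1+K_0+\|B_i'(u)\|_\op$ for all $i$ and $u$, and let $\tau=\tOm(1)$ be sufficiently small. Take $G_0$ from Theorem \ref{thm:dvor}, with $\theta=\tau^2$ and $R=\tO(m)$. By a union bound, we may assume that $G_0$ and all the matrices $G_0(\mathrm{Id}+\tau B_i'(u))$ have entries $\tO(1)$. Set $G=\tau G_0$. For $z\in\{\pm1\}^{V_1}$ and $\|B\|_\op\le K_1$, expanding $|(\mathrm{Id}+\tau B)z|$ gives
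\begin{equation}\label{eq:expand}
 \frac1R\|G_0(\mathrm{Id}+\tau B)z\|_1=\sqrt M+\frac\tau{\sqrt M}\,z^\top Bz+O\big(\tau^2K_1^2\sqrt M\big).
\end{equation}

Define $A$ at $v=(p,v_2,\dots,v_r)$ as follows.
\begin{itemize}[nosep]
\item If $u=(v_2,\dots,v_r)\in U$, then $A(v)=\tau M^{-1/2}\sum_{i\ge3}D_i(u)_{pp}$.
\item If $v_i\in[R]$ for exactly one $i\ge2$, then the other coordinates form some $u_{-i}$. In this case $A(v)$ is the entry of $G_0(\mathrm{Id}+\tau B_i'(u))$ in row $v_i$ and column $p$.
\item Otherwise $A(v)=0$.
\end{itemize}
Pin $f_1$ on $U$. For $i\ge2$, pin $f_i$ wherever one of its arguments $v_j$, $j\ge2$, lies in $[R]$, and wherever $p\in(J_2\setminus J_i)\cup J''$. Then (i) and (ii) hold, and choosing $f_i$ amounts to choosing the vectors $z_i(u)=f_i(\cdot,u_{-i})$.

At a point of the first kind with $p\in J_i$, $i\ge3$, the product $f_1\cdots f_r$ equals $f_2f_i$. These points contribute
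\[
 2^{1-r}M^{-1}\cdot\tau M^{-1/2}\sum_{i\ge3}\E_u\,z_2^\top D_iz_i.
\]
At a point of the second kind the product equals $f_1f_i$, and $f_1$ is free. After optimising $f_1$, the points with a given $i$ contribute $2^{1-r}M^{-1}$ times the expectation of the left-hand side of \eqref{eq:expand}. Here $z=z_i$, and $B=B_i'$ if $i\ge3$, while $B=B_2'+\Delta_w$ if $i=2$. Altogether,
\[
 \val_P(A_\Delta)=c+\lambda\big(\max\Phi'+O(\tau K_1^2M/m)\big),\qquad\lambda=2^{1-r}\tau mM^{-3/2},
\]
with $c=2^{1-r}(r-1)M^{-1/2}$. We choose $\tau$ so that the error term is at most $\eta/2$.
\end{proof}

We now build a program which runs the verifier. From here on, $W$, $\varphi$, $\cD$, $K$ and $T$ are given by Lemma \ref{lem:verifier} with $k=r-2$. We index the coordinates of $w\in W$ and the tables by $3,\dots,r$. Fix a code with $m\le q=\tO(m)$ and $m\ell/4\ge\max(N,T)$, and let $H$ be the $m\times m$ Sylvester--Hadamard matrix.

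\begin{lemma}\label{lem:program}
There are a program with $U=[m]\times W$, numbers $c_0$ and $\gamma=\tOm(1)$, and a linear map $Y\mapsto\Delta(Y)$ with the following properties. The matrix $\Delta(Y)$ consists of $\tO(1)$ blocks equal to $2H^\top Y/m$, no two sharing a row or a column. If $x\in\cD$, each $Y_w$ has type $x(w)$, and $\Delta_w=\Delta(Y_w)$, then
\[
 \opt(\Delta)\ge c_0-\gamma/2\ \text{ if }\varphi(x)=1,\qquad\opt(\Delta)\le c_0-\gamma\ \text{ if }\varphi(x)=0.
\]
\end{lemma}
\begin{proof}
Pad each string $\pi_i(w_{-i})$ and cut it into $m$ messages. We may assume that the verifier always makes $t_0=\tO(1)$ reads in each table. Let $a_{it}(w)\in[m]$ be the index of the message containing the $t$th bit read from table $i$. By adding a read whose result is ignored, we may also assume that $a_{i1}(w)\equiv w_i\pmod m$. For fixed $i$ and $w_{-i}$, set
\[
 \omega_a=\Big(\sum_t\Pr_{w_i}[a_{it}(w)=a]\Big)^{1/2}.
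\]
Then $\omega_a\ge m^{-1/2}$ and $\sum_a\omega_a^2=t_0$. Let $\gamma=1/(2K+2)$ and $\kappa=\sqrt{t_0}\log m$, and let $L=\tO(1)$ be a sufficiently large integer.

For $i\ge3$, let $J_i$ be a copy of $[t_0]\times[L]\times[\ell]$, and let $\cK_i$ consist of the sign vectors $z_i(t,l,p)$ which do not depend on $t$. Such a vector represents $F_i\in\R^\ell$, given by
\[
 F_i(p)=\frac\kappa L\sum_{l}z_i(1,l,p).
\]
Let $B_i$ be the symmetric matrix with $z_i^\top B_iz_i=-|F_i|^2$. Let the diagonal entry of $D_i(u)$ at $(t,l,p)$ be
\[
 \frac{2\kappa}{L}\cdot\frac{H_{a,u_2}}{\omega_a},\qquad a=a_{it}(w).
\]
To check \eqref{eq:bounded}, fix $(t,l,p)$ and $w_{-i}$. This coordinate of $z_2$ is a function $g(w_i)$, and this coordinate of $z_i$ is a function $g'(u_2)$. Write $\hat g'(a)=\E_{u_2}H_{a,u_2}g'(u_2)$. Their contribution is $(2\kappa/L)\,\E_{w_i}[g\,\hat g'(a_{it})/\omega_{a_{it}}]$, and
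\[
 \E_{w_i}\,\hat g'(a_{it})^2/\omega_{a_{it}}^2\le\sum_a\hat g'(a)^2=\E_{u_2}\,g'(u_2)^2.
\]
Thus \eqref{eq:bounded} follows from Cauchy--Schwarz.

Let $t_1=\tO(1)$ bound the size of the sets in Lemma \ref{lem:cert}. A vector in $\cK_2(w)$ consists of
\begin{itemize}[nosep]
\item codewords $y_{it}$, for $i\ge3$ and $t\le t_0$, written on $J_i$ as $z_2(t,l,p)=y_{it}(p)$;
\item a bit $b$, a set $C\in\cC_b$ given as a list of length $t_1$, and a witness that $C\in\cC_b$;
\item for each $t\le t_1$, a codeword $y_t$ and a row $h_t$ of $H$, say the row with index $a_t$.
\end{itemize}
We impose two conditions. First, when $[N]$ is cut into messages, the $t$th element of $C$ lies in message $a_t$, and the message of $y_t$ has a one in the corresponding place. Second, the verifier at $w$ outputs $1$ when given the input bit $b$ and the appropriate bits from the messages of the $y_{it}$. By (C3), the set $\cK_2(w)$ is recognised by a circuit of size $\tO(m)$. The case $\varphi(x)=1$ below shows that it is non-empty. Set $B_2=0$, and place the blocks of $\Delta(Y)$ so that
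\[
 z_2^\top\Delta(Y)z_2=\frac2m\sum_th_t^\top H^\top Yy_t=2\sum_t\langle Y^{(a_t)},y_t\rangle,
\]
where $Y^{(a)}$ denotes the $a$th row of $Y$.

Consider a feasible assignment. For $i\ge3$ and $a\in[m]$, set
\[
 \xi_{i,a}=\omega_a^{-1}\,\E_{u_2}H_{a,u_2}F_i\in\R^\ell,
\]
and note that this vector depends only on $w_{-i}$. We have $\E_{u_2}z_2^\top D_iz_i=2\sum_t\langle y_{it},\xi_{i,a_{it}}\rangle$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \E_{u_2}|F_i|^2=\sum_a\omega_a^2|\xi_{i,a}|^2=\E_{w_i}\sum_t|\xi_{i,a_{it}}|^2.
\end{equation}
Completing the squares, with $c_0=((r-2)t_0+2t_1)\ell/m$, we get
\begin{equation}\label{eq:squares}
 \Phi(z)=c_0-\frac1m\,\E_w\Big[\sum_{i,t}|y_{it}-\xi_{i,a_{it}}|^2+\sum_t|y_t-Y_w^{(a_t)}|^2\Big].
\end{equation}

Suppose $\varphi(x)=1$, and take the tables from Lemma \ref{lem:verifier}(i). For each $i$ and $w_{-i}$, encode the messages of $\pi_i(w_{-i})$ independently as $y^1,\dots,y^m$, and set $F^*=\sum_a\omega_aH_{a,u_2}y^a$. By Hoeffding's inequality, we can fix the encodings so that all coordinates of $F^*$ lie in $[-\kappa,\kappa]$ for every $u_2$. Choose $z_i$ so that $F_i$ is within $\kappa/L$ of $F^*$ in every coordinate. For $z_2(w)$, take $y_{it}=y^{a_{it}}$, $b=x(w)$, a set $C\in\cC_b$ witnessing the type of $Y_w$, and the corresponding rows of $H$ and $Y_w$. This assignment is feasible, and the second sum in \eqref{eq:squares} vanishes. Since $F^*$ would give $\xi_{i,a}=y^a$, applying \eqref{eq:parseval} to $F_i-F^*$ yields
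\[
 \Phi(z)\ge c_0-\frac{r\ell\kappa^2}{mL^2}\ge c_0-\gamma/2.
\]

Suppose $\varphi(x)=0$, and consider any feasible assignment. Round each $\xi_{i,a}$ to a nearest codeword. The messages of these codewords form tables $\pi_3,\dots,\pi_r$. For the input $x$ and these tables, Lemma \ref{lem:verifier}(ii) gives $\Pr[\mathrm{out}=1]\le K\Pr[\mathrm{out}\ne1]$, that is, $\Pr[\mathrm{out}\ne1]\ge2\gamma$.

Assume that, at some $w$, every $y_{it}$ is the rounding of $\xi_{i,a_{it}}$ and every $y_t$ equals $Y_w^{(a_t)}$. Then $C$ lies in the support of the string encoded by $Y_w$. This forces $b=x(w)$, and so $\mathrm{out}(w)=1$. At every other $w$, by (C1), one of the squares in \eqref{eq:squares} is at least $q/2\ge m/2$. We conclude that $\Phi(z)\le c_0-\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the lower bound]
Apply Lemma \ref{lem:compile} to the program from Lemma \ref{lem:program}, with $\eta=\gamma/16$ and $K_0=2\sqrt{\ell/m}\log m$. Note that $\|\Delta(Y)\|_\op\le K_0$ whenever $Y$ has a type. Since $H/\sqrt m$ is orthogonal, each entry of $G\Delta(Y)$ is a linear form in $Y$ whose coefficient vector has norm $\tO(1)$. For every sign matrix $Y$, we also have
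\[
 \|G\Delta(Y)\|_F\le\|G\|_\op\|\Delta(Y)\|_F=\tO(m).
\]
Multiplying $A$, $G$, $c$ and $\lambda$ by a common factor $\tOm(1)$, we may assume that $|A|\le1/2$ and that these coefficient vectors have norm at most $1/(4\log m)$.

Blow up $V_1$ and the part $[R]$ of $V_2$ by a factor $\tO(1)$, so that the windows have dimensions $n_1\times n_2$ with $3/\sqrt{\min(n_1,n_2)}\le\lambda\eta$. Let $\mu(Y)$ be the blow-up of $4G\Delta(Y)$. This map satisfies the assumptions of Lemma \ref{lem:hide}. Given sign matrices $X=(X_w)_{w\in W}$, let $A(X)$ be obtained from $A$ by adding $X_w/2$ on the window of each $w$. Its entries lie in $[-1,1]$, and each depends on at most one entry of $X$.

Suppose $x\in\cD$ and each $X_w$ has type $x(w)$, as witnessed by $Y_w$. On a window, only $f_1$ and $f_2$ are free. Replacing every $X_w/2$ by $\mu(Y_w)/4$ therefore changes $\val_P$ by at most $\lambda\eta$, and it produces the blow-up of $A_\Delta$. Hence
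\begin{align*}
 \val_P(A(X))&\ge c+\lambda(c_0-5\gamma/8)\quad\text{if }\varphi(x)=1,\\
 \val_P(A(X))&\le c+\lambda(c_0-7\gamma/8)\quad\text{if }\varphi(x)=0.
\end{align*}
In particular, no matrix has both types, as placing it in every window would give both inequalities. So the type is a partial Boolean function $g$, and $Q(g)>m^{2-5\delta}$ by Lemma \ref{lem:hide}.

Set $\eps_m=2^{-r}\lambda\gamma/24=\tOm(m^{-1/2})$. Lemma \ref{lem:pin} turns $A(X)$ into an array whose cut norms in the two cases are separated by at least $6\eps_m$. Blow it up to an array on $[n]^r$ with the uniform measure. Round each entry to a sign by comparing it with an independent uniform threshold in $[-1,1]$. There are finitely many $X$, and only $2^{rn^{r-1}}$ choices of $f_1,\dots,f_r$. By Hoeffding's inequality, for large $n$ we can fix the thresholds so that rounding changes the cut norm by at most $\eps_m$ for every $X$.

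Each entry of the resulting sign array still depends on at most one entry of $X$, and estimating its cut norm to within $\eps_m$ computes $\varphi|_\cD\circ g$. By Lemma \ref{lem:verifier}(iii) and the first part of Theorem \ref{thm:quantum},
\[
 Q(\varphi|_\cD)\ge\frac12\prod_{j\le r-2}\frac{q_j}4=\Omega\big(m^{2^{r-1}-2}\big).
\]
The second part now gives $Q_r(\eps_m)=\Omega(m^{2^{r-1}-5\delta})$. For every small $\eps$, there is a power of two $m\ge\eps^{-2}/\log^{O(1)}(1/\eps)$ with $\eps\le\eps_m$. As $\delta$ was arbitrary, we obtain $Q_r(\eps)\ge\eps^{-2^r+o(1)}$.
\end{proof}

The upper bound iterates the sampling argument of \cite{GGR}, each time expressing the variables of highest order through labels on smaller tuples. Carenini and Seth \cite{CS} recently used a related description of edge variables by short vertex labels.

\begin{proof}[Proof of the upper bound]
A \emph{problem of order $j$ with $b$ bits} has variables $x_S\colon[n]^S\to\{0,1\}^b$, for $S\subseteq[r]$ with $|S|\le j$. The goal is to maximise $\E_v\,p_v((x_S(v_S))_S)$, where each function $p_v$ takes values in $[-1,1]$. The \emph{cost} is the number of queries needed to determine one function $p_v$. The cut norm is a problem of order $r-1$, with one bit and cost $1$.

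Let $j\ge1$ and $L=\lceil b\eps^{-2}\rceil$. For each $S$ of size $j$, sample $L$ independent points $v^{S,l}\in[n]^{[r]\setminus S}$. For each $l\le L$ and each $S'\ne S$ of size at most $j$, introduce a new variable $y_{S,S',l}\colon[n]^{S\cap S'}\to\{0,1\}^b$, noting that $|S\cap S'|<j$. We eliminate $x_S$ by defining $x_S(v_S)$ to be a value $\sigma$ which maximises
\[
 \frac1L\sum_lp_{(v_S,v^{S,l})}\Big(\sigma,\big(y_{S,S',l}(v_{S\cap S'})\big)_{S'}\Big).
\]
The result is a problem of order $j-1$ with $O(bL)$ bits, whose cost is larger by a factor $O(L)$. Its optimum is at most the old one.

Conversely, start with an optimal solution and eliminate the sets $S$ one at a time. Give $y_{S,S',l}$ the values which the current $x_{S'}$ takes at the points $(v_S,v^{S,l})$. The current solution is independent of the sample for $S$. By Hoeffding's inequality and a union bound over $\sigma$, the expected loss is $O(\sqrt{b/L})=O(\eps)$.

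By induction, the $i$th reduction uses $L_i=O(\eps^{-2^i})$ and leaves $O(\eps^{-2^{i+1}+2})$ bits. After $r-1$ reductions the order is $0$, and $L_r=O(\eps^{-2^r})$ random points $v$ estimate the values of all solutions simultaneously, with expected error $O(\eps)$. The total number of queries is $O(L_1\cdots L_r)=O(\eps^{-2^{r+1}+2})$, and their positions do not depend on the input. Markov's inequality and a rescaling of $\eps$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maxcut}]
The upper bound is proved in \cite{BK,He}. For the lower bound, let $A$ be an $n\times n$ sign matrix, where we may assume that $n$ is large by blowing up. Take two copies of $[n]\times\{\pm1\}$, and put a fixed quasirandom graph of density $1/2$ on each. Join $(i,\sigma)$ in the first copy to $(j,\sigma')$ in the second if $\sigma\sigma'A_{ij}=-1$. The cut given by sign vectors $z,z'$ on the two copies has size
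\[
 2n^2-\frac18\Big(\sum z+\sum z'\Big)^2+\frac14\sum_{i,j}A_{ij}(z_{i,+}-z_{i,-})(z'_{j,+}-z'_{j,-})+o(n^2).
\]
The maximum is $(2+\|A\|_\square+o(1))n^2$, so Theorem \ref{thm:main} with $r=2$ gives the first statement.

For the second, run an algorithm with error $n^{3/2}$ on a random $n$-vertex sample of an arbitrary graph. By \cite{BK}, the median of a constant number of runs estimates the maximum cut of that graph with $\eps=O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
In the construction above, fix one matrix of each type. Draw $x$ from one of the distributions in Lemma \ref{lem:verifier}(iii), and let $X_w$ be the fixed matrix of type $x(w)$. Each slice of the final array in the last direction depends on at most one slice of $x$ in that direction. If $s\le q_{r-2}/4$, a random subarray thus has the same law in both cases, and cannot be used to estimate the cut norm to within $\eps_m$. It remains to note that $q_{r-2}=m^{2^{r-2}}\ge\eps^{-2^{r-1}}/\log^{O(1)}(1/\eps)$.
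\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFKK} N. Alon, W. Fernandez de la Vega, R. Kannan, and M. Karpinski. Random sampling and approximation of MAX-CSPs. \emph{J. Comput. Syst. Sci.}, 67, 2003.
\bibitem{AGGW} J. van Apeldoorn, A. Gily\'en, S. Gribling, and R. de Wolf. Quantum SDP-solvers: better upper and lower bounds. arXiv:1705.01843.
\bibitem{AdW} S. Apers and R. de Wolf. Quantum speedup for graph sparsification, cut approximation and Laplacian solving. \emph{FOCS}, 2020.
\bibitem{BNS} L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 45, 1992.
\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48, 2001.
\bibitem{BS} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 38, 2008.
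\bibitem{BK} I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.}, 305, 2002.
\bibitem{BT} M. Bun and J. Thaler. A nearly optimal lower bound on the approximate degree of $\mathrm{AC}^0$. \emph{FOCS}, 2017.
\bibitem{CS} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276.
\bibitem{CFZ} D. Conlon, J. Fox, and Y. Zhao. A relative Szemer\'edi theorem. \emph{Geom. Funct. Anal.}, 25, 2015.
\bibitem{Dinur} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54, 2007.
\bibitem{FLM} T. Figiel, J. Lindenstrauss, and V. Milman. The dimension of almost spherical sections of convex bodies. \emph{Acta Math.}, 139, 1977.
\bibitem{GGR} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45, 1998.
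\bibitem{Gowers} W. T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.}, 166, 2007.
\bibitem{He} S. He. Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682.
\bibitem{HLS} P. H{\o}yer, T. Lee, and R. \v{S}palek. Negative weights make adversaries stronger. \emph{STOC}, 2007.
\bibitem{KM} M. Karpinski and R. Mark\'o. Explicit bounds for nondeterministically testable hypergraph parameters. arXiv:1509.03046.
\bibitem{MS} C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: go greedy. \emph{SODA}, 2008.
\bibitem{NV} R. Nenadov and L. Verlinde. Positive semidefiniteness of random submatrices. arXiv preprint, November 2026.
\bibitem{Rei} B. Reichardt. Reflections for quantum query algorithms. \emph{SODA}, 2011.
\bibitem{RV} M. Rudelson and R. Vershynin. Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM}, 54, 2007.
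\bibitem{She} A. Sherstov. The approximate degree of DNF and CNF formulas. \emph{STOC}, 2022.
\bibitem{Tropp} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem{WY} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 47, 2019.
\end{thebibliography}

\end{document}
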